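\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}

\begin{document}

\title[Stability for the Vlasov--Nordstr\"om--Fokker--Planck system]{A short proof of global stability for the spatially inhomogeneous Vlasov--Nordstr\"om--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}
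\subjclass[2020]{35Q83, 35Q84, 35B40}
\keywords{Vlasov--Nordstr\"om--Fokker--Planck system, weak diffusion, global stability, commutator estimates}

\begin{abstract}
Along a spatially homogeneous solution of the frictionless Vlasov--Nordstr\"om--Fokker--Planck system the field tends to $-\infty$. The diffusion therefore fades, and the velocity becomes singular at zero momentum. Chang, Liu and Yang showed that such a solution is nevertheless stable under inhomogeneous perturbations.

We give a short proof of their stability theorem and of its self-similar companion. Both follow from one linear estimate, in which the kinetic energy norm is allowed to grow at an arbitrarily small exponential rate. The large time statement is obtained without the additional assumptions on the data made in their work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
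A gas of relativistic particles which diffuse in momentum and interact through Nordstr\"om's scalar gravity is described by the Vlasov--Nordstr\"om--Fokker--Planck (VNFP) system
\begin{equation}\label{vnfp}
\left\{\begin{aligned}
&\pa_tF+\na_pw\cdot\na_xF-\na_xw\cdot\na_pF=e^{2\phi}\na_p\cdot(\Lambda_{\phi,p}\na_pF),\\
&\pa_t^2\phi-\Delta_x\phi=-e^{2\phi}\int_{\R^3}\frac{F}{w}\dd p,
\end{aligned}\right.
\end{equation}
where
\[
w=\sqrt{e^{2\phi}+|p|^2},\qquad \Lambda_{\phi,p}=\frac{e^{2\phi}\Id+p\otimes p}{\sqrt{e^{2\phi}+|p|^2}}.
\]
The unknowns are the density $F(t,x,p)$ and the field $\phi(t,x)$, with $t\geq0$ and $x,p\in\R^3$.

Solutions independent of $x$ were constructed by Alc\'antara, Calogero and Pankavich \cite[Theorem 2.1]{ACP}. We use the following part of their result. Let $\phi_{in},\psi_{in}\in\R$, and let $0\le\bar F_{in}\in H^1(\R^3)$ be nonzero with $(1+|p|)\bar F_{in}\in L^1$. Then \eqref{vnfp} has a solution $(\bar F(t,p),\bar\phi(t))$ with $(\bar F,\bar\phi,\bar\phi')|_{t=0}=(\bar F_{in},\phi_{in},\psi_{in})$ such that, for some $b>0$,
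\begin{equation}\label{acp}
0\le\bar F\in L^\infty(0,\infty;H^1),\qquad \bar\phi\in W^{2,\infty}_{loc}([0,\infty)),\qquad \bar\phi''\le0,\qquad \bar\phi(t)\le C-bt.
\end{equation}
Fix such a solution. We study the Cauchy problem for \eqref{vnfp} with
\begin{equation}\label{data}
F=\bar F+f,\qquad \phi=\bar\phi+\Phi,\qquad (f,\Phi,\pa_t\Phi)|_{t=0}=(f_0,\Phi_0,\Phi_1).
\end{equation}
The self-similar form of this problem is obtained by the invertible change of variables
\begin{equation}\label{ss}
f(t,x,p)=e^{-3\bar\phi}g(t,x,q),\qquad q=e^{-\bar\phi}p.
\end{equation}
The background need not be small. Its regularity is measured by the condition
\begin{equation}\label{H}
(1+|p|^2)^{\delta/2}\pa_p^\beta\bar F_{in}\in L^2(\R^3)\qquad\text{for }|\beta|\le M+1.
\end{equation}

\subsection{Main results}
We use the functionals of Chang, Liu and Yang \cite{CLY}. Let $\sum'$ denote the sum over $|\alpha|+|\beta|\le4$, $|\beta|\le3$. The energy, the dissipation rate and the enhanced dissipation rate are
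\begin{align*}
\CE^\gamma(t)&={\sum}'\int_{\R^6}e^{(|\alpha|+3|\beta|)\bar\phi}w^{2\gamma}|\pa_x^\alpha\pa_p^\beta f|^2\dd x\dd p\\
&\quad+\sum_{|\alpha|\le3}\|\na_{t,x}\pa_x^\alpha\Phi\|_{L^2}^2+e^{\bar\phi}\sum_{|\alpha|=4}\|\na_{t,x}\pa_x^\alpha\Phi\|_{L^2}^2,\\
\CD^\gamma(t)&={\sum}'\int_{\R^6}e^{(|\alpha|+3|\beta|)\bar\phi+2\phi}w^{2\gamma}|\Lambda_{\phi,p}^{1/2}\na_p\pa_x^\alpha\pa_p^\beta f|^2\dd x\dd p,\\
\bar\CD^\gamma(t)&=\CD^\gamma(t)+{\sum}'_{(\alpha,\beta)\ne0}\int_{\R^6}e^{(|\alpha|+3|\beta|)\bar\phi}w^{2\gamma}|\pa_x^\alpha\pa_p^\beta f|^2\dd x\dd p.
\end{align*}
In the variables \eqref{ss} we put
\begin{align*}
\tilde\CE^\lambda_{kin}(t)&=\sum_{|\alpha|+|\beta|\le N}\int_{\R^6}(e^{2\Phi}+|q|^2)^\lambda|\pa_x^\alpha\pa_q^\beta g|^2\dd x\dd q,\\
\tilde\CE^\lambda(t)&=\tilde\CE^\lambda_{kin}(t)+\sum_{|\alpha|\le N}\|\na_{t,x}\pa_x^\alpha\Phi\|_{L^2}^2,\\
\tilde\CD^\lambda(t)&=\sum_{|\alpha|+|\beta|\le N}\int_{\R^6}e^{\bar\phi}(e^{2\Phi}+|q|^2)^\lambda|\Lambda_{\Phi,q}^{1/2}\na_q\pa_x^\alpha\pa_q^\beta g|^2\dd x\dd q.
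\end{align*}
A \emph{solution} means a distributional solution for which $\|\Phi\|_{L^2}$ and the relevant energy ($\CE^{\delta_2}$ or $\tilde\CE^\lambda$) are locally bounded in time. Such a solution is strong, as in \cite[Theorem 2.1]{CLY}: the equations hold almost everywhere.

The first theorem contains the main result \cite[Theorem 1.1]{CLY}.

\begin{theorem}\label{thm1}
Let $\delta_2>\frac12$ and $0\le\delta_1\le\delta_2$, and assume \eqref{H} with $\delta=\delta_2$, $M=3$. There are $\epsilon_0,C>0$ with the following property. If $F_0=\bar F_{in}+f_0\ge0$ and
\[
\CE^{\delta_2}(0)+\|\Phi_0\|_{L^2}^2\le\epsilon_0^2,
\]
then \eqref{vnfp}, \eqref{data} has a unique global solution. It satisfies $F\ge0$ and, for all $t>0$,
\begin{equation}\label{eng}
\CE^{\delta_1}(t)+\CE^{\delta_2}(t)+\int_0^t\big(\bar\CD^{\delta_1}+\bar\CD^{\delta_2}\big)\dd s\le C\big(\CE^{\delta_2}(0)+\|\Phi_0\|_{L^2}^2\big).
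\end{equation}
Furthermore, $f$ is bounded on $[0,\infty)\times\R^6$. In particular,
\begin{equation}\label{long}
\|e^{5\bar\phi}f(t)\|_{L^\infty_{x,p}}\le Ce^{-5bt}\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CLY} one has $0<\delta_1<\frac12$, and the convergence in \eqref{long} is stated under two further conditions: $\delta_2\ge\frac32$, and smallness of $\na_p^4f_0$ in a weighted $H^1$ space. Neither is needed here.
\end{remark}

\begin{remark}
The regularity of the background is left implicit in the theorems of \cite{CLY}, and enters through their Lemmas 4.1 and 4.2. Condition \eqref{H} asks for no more. In Theorem \ref{thm1} it is implied by the bounds of their Lemma 4.1 at $t=0$. In Theorem \ref{thm2} it is the hypothesis of their Lemma 4.2.
\end{remark}

The second theorem is \cite[Theorem 1.2]{CLY} when $\mu=\frac14(3-2\lambda)$.

\begin{theorem}\label{thm2}
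Let $\frac12<\lambda<\frac32$, $N\ge3$ and $0<\mu<3-2\lambda$, and assume \eqref{H} with $\delta=\lambda$, $M=N$. There are $\epsilon_1,C>0$ with the following property. If $F_0\ge0$ and $\tilde\CE^\lambda(0)+\|\Phi_0\|_{L^2}^2\le\epsilon_1^2$, then the problem \eqref{vnfp}, \eqref{data}, written in the variables \eqref{ss}, has a unique global solution $(g,\Phi)$. It satisfies $F\ge0$ and, for all $t>0$,
\begin{equation}\label{eng-ss}
\tilde\CE^\lambda(t)+e^{-\mu\bar\phi(t)}\tilde\CE_{kin}^\lambda(t)+\int_0^t\tilde\CD^\lambda\dd s\le C\big(\tilde\CE^\lambda(0)+\|\Phi_0\|_{L^2}^2\big).
\end{equation}
\end{theorem}

\subsection{Related works}
The collisionless Vlasov--Nordstr\"om system was introduced by Calogero \cite{Ca03}, who later proved global existence of its classical solutions \cite{Ca06}. For the asymptotics of small solutions see \cite{Wa}. The diffusive model \eqref{vnfp} is due to Alc\'antara and Calogero \cite{AC}. With friction and a background source it has equilibria, near which global solutions were constructed by Duan, Liu and Yang \cite{DLY}.

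Without friction, the only earlier stability proof known to us is that of \cite{CLY}. It uses time weights depending on the number of derivatives (compare \cite{CLN}) and absorbs the commutators into the damping which these weights produce. The estimates are made for each pair $(|\alpha|,|\beta|)$, once before and once after the time at which the damping sets in. They are completed by a local theory, an energy estimate for $\pa_tf$, and a second energy argument in the variables \eqref{ss}.

We use no result of \cite{CLY}, but three of our devices appear there: the derivative $\na_q=e^{\bar\phi}\na_p$, the unequal constants in front of $x$- and $q$-derivatives, and the control of $\na_p^4f$ by the dissipation. Letting a kinetic norm grow slowly against a decaying coupling is familiar from cosmological stability problems; see Andersson and Fajman \cite{AF}. The fixed weight $(1+|p|^2)^\delta$, the cutoff argument and the integrable factor $e^{\bar\phi}+(\bar\phi')_+$ occur in \cite{ACP}. Solving kinetic Fokker--Planck equations by Lions' method goes back at least to Degond \cite{De}.

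\subsection{Strategies of the proof}
Write $m(t)=e^{\bar\phi(t)}$.
\begin{itemize}
\item \underline{One commutator estimate.} We differentiate with $\na_x$ and $\kappa m\na_p$, where $\kappa$ is a small constant. If $\na_x\Phi=O(\kappa^2)$, every derivative that falls on a coefficient gains a factor $\kappa$. For the diffusion matrix this holds in the sense of quadratic forms, so its degeneracy causes no loss. All orders are then treated at once.

\item \underline{Slow growth instead of damping.} The transport commutators are not absorbed. They cause a growth $e^{C\kappa t}$, which is harmless: the source of the wave equation, and every term of $\CE^\gamma$ containing a derivative of $f$, carry a spare positive power of $m\le Ce^{-bt}$. The iteration can therefore be run on $[0,\infty)$ from the start.

\item \underline{One momentum weight.} The weight $(1+|p|^2)^{\delta_2}$ dominates both $w^{2\delta_1}$ and $w^{2\delta_2}$. It does not depend on $(t,x)$, and it controls $\int|f|/|p|\dd p$ by the Cauchy--Schwarz inequality.

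\item \underline{The maximum principle.} This gives both $F\ge0$ and \eqref{long}.
\end{itemize}

\noindent{\it Notations.} We set $\jp=(1+|p|^2)^{1/2}$ and
\[
v=\frac pw,\qquad n=\frac{e^{2\phi}}w,\qquad A=e^{2\phi}\Lambda_{\phi,p}=n\,(e^{2\phi}\Id+p\otimes p).
\]
Since $e^\phi=me^\Phi$, these are functions of $(t,\Phi,p)$. A bar denotes the value at $\Phi=0$. The matrix $\bar A$ has the eigenvalue $m^2\bar w$ along $p$ and $m^2\bar n$ on $p^\perp$, so that
\begin{equation}\label{basic}
\bar n\le\min\{m,\ m^2/|p|\},\qquad m\bar n^2\,\Id\le\bar A\le Cm^2\jp\,\Id.
\end{equation}
By \eqref{acp}, $\bar\phi'$ is negative for large $t$, and
\begin{equation}\label{ell}
m\le Ce^{-bt},\qquad \ell:=m+(\bar\phi')_+\in L^1(0,\infty).
\end{equation}
For a given $\delta$ we write
\[
(u_1,u_2)=\int_{\R^6}\jp^{2\delta}u_1u_2\dd x\dd p,\qquad \|u\|^2=(u,u),\qquad [u]=\|\bar A^{1/2}\na_pu\|.
\]
For functions independent of $x$, such as $\bar F$, the integrals are over $p$ alone. The constants $c,C>0$ may depend on the background and on the fixed parameters, but not on $t$ or on the perturbation.

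Section \ref{sec2} contains the linear estimate, the construction of the solution and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is deduced in Section \ref{sec3}. Three elementary lemmas are proved in Section \ref{app}.

\section{Global stability of the VNFP system}\label{sec2}
Let
\[
L_\Phi u=-v\cdot\na_xu+n\na_x\Phi\cdot\na_pu+\na_p\cdot(A\na_pu).
\]
Then $\pa_tF=L_\Phi F$ and $\pa_t\bar F=L_0\bar F$, and the perturbation solves
\begin{align}
\pa_tf&=L_\Phi f+n\na_x\Phi\cdot\na_p\bar F+\na_p\cdot\big((A-\bar A)\na_p\bar F\big),\label{f-eq}\\
\pa_t^2\Phi-\Delta_x\Phi&=-\rho,\qquad \rho=\rho(f,\Phi):=\int_{\R^3}\big(nf+(n-\bar n)\bar F\big)\dd p.\label{phi-eq}
\end{align}
To cover both theorems, fix $\delta>\frac12$, $M\ge3$ and $N\in\{M,M+1\}$. Let $\CI$ be the set of $I=(\alpha,\beta)$ with $|I|=|\alpha|+|\beta|\le N$ and $|\beta|\le M$. For $0<\kappa\le1$ put
\[
Z^I=\pa_x^\alpha(\kappa m\pa_p)^\beta,\qquad
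\theta_I=\begin{cases}1,&|I|\le M,\\ m^{1/2},&|I|=M+1,\end{cases}
\]
and
\[
E_u(t)=\sum_{I\in\CI}\theta_I^2\|Z^Iu\|^2,\qquad D_u(t)=\sum_{I\in\CI}\theta_I^2[Z^Iu]^2.
\]

\subsection{Energy estimates}
We first regard $\Phi$ as given and consider
\begin{equation}\label{lin}
\pa_tu=L_\Phi u+S+\na_p\cdot G.
\end{equation}
The size of the sources is measured by
\[
R(t)=\sum_{I\in\CI}\big(\|Z^IS\|^2+\|\bar A^{-1/2}Z^IG\|^2\big).
\]

\begin{proposition}\label{p-lin}
For every $\sigma>0$ there is $\kappa\in(0,1]$ with the following property. Suppose that
\begin{equation}\label{small}
\Phi\in C([0,\infty);H^{N+1}),\qquad \sup_{t\ge0}\|\na_x\Phi(t)\|_{H^N}\le\kappa^2,
\end{equation}
and that $R\in L^1_{loc}([0,\infty))$. Then for each datum with $E_u(0)<\infty$, equation \eqref{lin} has a solution such that
\begin{equation}\label{lin-est}
E_u(t)+\int_0^tD_u\dd s\le Ce^{\sigma t}\Big(E_u(0)+\int_0^te^{-\sigma s}R(s)\dd s\Big).
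\end{equation}
For the $x$-independent problem with $\Phi=0$ and $S=G=0$, the same holds without the factor $e^{\sigma t}$.
\end{proposition}

\begin{proof}
Until $\kappa$ is chosen, the constants $c,C$ do not depend on it.

\step{Step 1. Commutators.} Leibniz' rule gives $Z^IL_\Phi u=L_\Phi Z^Iu+S_I+\na_p\cdot G_I$, where
\begin{align*}
S_I&=\sum_{0\ne J\le I}\binom IJ\big(-Z^Jv\cdot\na_x+Z^J(n\na_x\Phi)\cdot\na_p\big)Z^{I-J}u,\\
G_I&=\sum_{0\ne J\le I}\binom IJ(Z^JA)\na_pZ^{I-J}u.
\end{align*}
Apply Lemma \ref{l-coef}(iii) for each fixed $p$ and integrate in $p$. Since $\bar n$ and $\bar A$ do not depend on $x$, we obtain
\begin{equation}\label{com1}
\|S_I\|\le C\kappa\sum_{|K|<|I|}\big(\|\na_xZ^Ku\|+\kappa\|\bar n\na_pZ^Ku\|\big),\qquad
\|\bar A^{-1/2}G_I\|\le C\kappa\sum_{|K|<|I|}[Z^Ku].
\end{equation}
Here $|K|\le M$, so $\theta_I\|\na_xZ^Ku\|\le CE_u^{1/2}$ and $\theta_I[Z^Ku]\le CD_u^{1/2}$. For the remaining term we use \eqref{basic}. If $|I|\le M$, then
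\[
\kappa\|\bar n\na_pZ^Ku\|\le\|\kappa m\na_pZ^Ku\|\le E_u^{1/2}.
\]
If $|I|=M+1$, then $\theta_I\|\bar n\na_pZ^Ku\|\le[Z^Ku]$. Hence, for all $I\in\CI$,
\begin{equation}\label{com2}
\theta_I\|S_I\|\le C\kappa(E_u+D_u)^{1/2},\qquad \theta_I\|\bar A^{-1/2}G_I\|\le C\kappa D_u^{1/2}.
\end{equation}

\step{Step 2. A viscous approximation.} Add $\nu\Delta_xu$, $0<\nu\le1$, to the right side of \eqref{lin}, and fix $T$. The bounds in this step may depend on $\nu$, $\kappa$ and $T$. Let $V$ be the Hilbert space with squared norm $\|u\|^2+\|\na_xu\|^2+[u]^2$; these norms are equivalent for $t\in[0,T]$.

By \eqref{basic} and Lemma \ref{l-coef}(i), the bilinear form obtained from $-((L_\Phi+\nu\Delta_x)u_1,u_2)$ by integrating the second order terms by parts is bounded on $V$. It becomes coercive when a multiple of $(u_1,u_2)$ is added, and $S+\na_p\cdot G\in L^2(0,T;V')$. Under these conditions Lions' theorem \cite[Theorem 10.9]{Br} provides a solution $u\in L^2(0,T;V)$ with the prescribed datum.

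We claim that $u_I:=\theta_IZ^Iu$ lies in $L^2(0,T;V)$ for $I\in\CI$. It then solves
\begin{equation}\label{uI}
\pa_tu_I=(L_\Phi+\nu\Delta_x)u_I+a_I\bar\phi'u_I+\theta_I(S_I+Z^IS)+\theta_I\na_p\cdot(G_I+Z^IG),
\end{equation}
where $a_I\ge0$ is the total power of $m$ in $\theta_IZ^I$.

Suppose the claim holds for all orders below $|I|$, and write $I=I'+e$ with $|e|=1$. Take a difference quotient, in the direction $e$, of the equation for $u_{I'}$. The new sources are the difference quotients of the old ones, together with difference quotients of the coefficients multiplied by translates of $\na_{x,p}u_{I'}$. The first kind are controlled by $R$ and \eqref{com1}, since $\pa^eS_{I'}$ and $\pa^eG_{I'}$ are combinations of the terms of $S_I$ and $G_I$. The second kind are controlled by Lemma \ref{l-coef}(iii) with $|J|=1$. In both cases we use that $\jp$, $\bar n$ and $\bar A$ change by bounded factors under translations of length at most one. Lemma \ref{l-L2} now bounds the difference quotients of $u_{I'}$ in $L^2(0,T;V)$, which proves the claim.

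\step{Step 3. The uniform estimate.} Apply Lemma \ref{l-L2} to \eqref{uI}, sum over $I$, and use \eqref{com2}. In integrated form, and with constants independent of $\nu$ and $T$,
\begin{equation}\label{gron}
\frac{d}{dt}E_u+cD_u\le C\ell E_u+C\kappa(E_u+D_u)+C\kappa^{-1}R.
\end{equation}
Choose $\kappa$ so that $C\kappa\le\min\{\sigma,c/2\}$. Since $\ell\in L^1$, Gr\"onwall's inequality gives \eqref{lin-est}. The equation is linear, so a weak limit as $\nu\to0$ solves \eqref{lin} and obeys the same bound.

In the $x$-independent case $S_I=0$ and $R=0$. The term $C\kappa E_u$ is then absent from \eqref{gron}.
\end{proof}

\subsection{Global existence}
From now on we assume \eqref{H}. We fix $0<\sigma<b$ and the corresponding $\kappa$, and set
\[
\ve^2=\sum_{(\alpha,\beta)\in\CI}\|\pa_x^\alpha\pa_p^\beta f_0\|^2+\|\Phi_0\|_{H^{N+1}}^2+\|\Phi_1\|_{H^N}^2.
\]

\begin{proposition}\label{p-ex}
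If $\ve$ is small enough, then \eqref{f-eq}--\eqref{phi-eq} has a global solution with data $(f_0,\Phi_0,\Phi_1)$ such that
\begin{equation}\label{slow}
\|\na_{t,x}\Phi(t)\|_{H^N}^2+e^{-\sigma t}\Big(E_f(t)+\int_0^tD_f\dd s\Big)\le C\ve^2\qquad(t\ge0).
\end{equation}
It is unique among solutions with $E_f+\|\Phi\|_{H^{N+1}}+\|\pa_t\Phi\|_{H^N}$ locally bounded. If $F_0\ge0$, then $F\ge0$.
\end{proposition}

\begin{proof}
Let $\Phi$ satisfy \eqref{small}, with $\pa_t\Phi\in C([0,\infty);H^N)$ and data $(\Phi_0,\Phi_1)$. Let $f$ solve the linear equation \eqref{f-eq} with datum $f_0$, and let $\Phi^\sharp$ solve $(\pa_t^2-\Delta_x)\Phi^\sharp=-\rho(f,\Phi)$ with data $(\Phi_0,\Phi_1)$. We iterate the map $\Phi\mapsto\Phi^\sharp$.

\step{Step 1. Bounds.} Put
\[
Y_\Phi(t)=\|\Phi_0\|_{L^2}^2+\sup_{s\le t}\|\na_{t,x}\Phi(s)\|_{H^N}^2,\qquad\text{so that}\quad \|\Phi(t)\|_{H^{N+1}}^2\le C(1+t)^2Y_\Phi(t).
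\]
By Leibniz' rule, Lemma \ref{l-coef}(ii), the bound $\bar n\le m$ and \eqref{bg1}, the sources in \eqref{f-eq} satisfy
\[
R\le C(1+d)\|\Phi\|_{H^{N+1}}^2,
\]
where $d\in L^1(0,\infty)$ is defined in Lemma \ref{l-bg}. Thus Proposition \ref{p-lin} provides $f$, and
\begin{equation}\label{it1}
E_f(t)+\int_0^tD_f\dd s\le Ce^{\sigma t}\Big(\ve^2+\int_0^tkY_\Phi\dd s\Big),\qquad k:=e^{-\sigma t}(1+t)^2(1+d)\in L^1(0,\infty).
\end{equation}
Since $\delta>\frac12$, we have $|p|^{-1}\jp^{-\delta}\in L^2(\R^3)$. By Lemma \ref{l-coef}(ii) and \eqref{basic},
\[
\|\rho\|_{H^N}\le C\int_{\R^3}\frac{m^2}{|p|}\big(\|f\|_{H^N_x}+\|\Phi\|_{H^N}\bar F\big)\dd p\le Cm^{3/2}\big(E_f^{1/2}+\|\Phi\|_{H^N}\big).
\]
The energy inequality for the wave equation, the Cauchy--Schwarz inequality, \eqref{it1} and $\sigma<b$ now give
\begin{align*}
Y_{\Phi^\sharp}(t)&\le C\ve^2+C\Big(\int_0^t\|\rho\|_{H^N}\dd s\Big)^2\\
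&\le C\ve^2+C\int_0^te^{-bs}\big(E_f+\|\Phi\|_{H^N}^2\big)\dd s\le C_0\Big(\ve^2+\int_0^tkY_\Phi\dd s\Big).
\end{align*}
Hence the map preserves the bound
\begin{equation}\label{it2}
Y_\Phi(t)\le y(t):=C_0\ve^2\exp\Big(C_0\int_0^tk\dd s\Big).
\end{equation}
Take $\ve$ so small that $y(\infty)\le\kappa^4$, so that \eqref{it2} implies the inequality in \eqref{small}. Starting from the free wave with data $(\Phi_0,\Phi_1)$, we obtain iterates $(f^j,\Phi^j)$ which satisfy \eqref{it1} and \eqref{it2}, and therefore \eqref{slow}.

\step{Step 2. Convergence and uniqueness.} Fix $T$, and let $(f,\Phi)$ solve \eqref{f-eq} and satisfy \eqref{slow}. Let $(f_*,\Phi_*)$ be another pair solving \eqref{f-eq} with the same data, and with $E_{f_*}+\|\Phi_*\|_{H^{N+1}}$ bounded on $[0,T]$. Constants $C_T$ may depend on this bound. Set $\Psi=\Phi_*-\Phi$ and $u=f_*-f$. Then
\[
\pa_tu-L_{\Phi_*}u=(L_{\Phi_*}-L_\Phi)F=S+\na_p\cdot G,\qquad G=(A_*-A)\na_pF,
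\]
and by Lemma \ref{l-coef}(i),
\[
|S|\le C_T(|\Psi|+|\na_x\Psi|)|\na_{x,p}F|,\qquad |\bar A^{-1/2}G|\le C_T|\Psi||\bar A^{1/2}\na_pF|.
\]
We write $F=\bar F+f$ and use $H^2_x\subset L^\infty_x$ for the factors containing $f$. Lemma \ref{l-L2} yields
\[
\|u(t)\|^2\le C_T\int_0^t(1+d+D_f)\|\Psi\|_{H^1}^2\dd s\le C_T\sup_{s\le t}\|\Psi(s)\|_{H^1}^2.
\]
Also, $\rho_*-\rho=\int(n_*u+(n_*-n)F)\dd p$ has $L^2$ norm at most $C_T(\|u\|+\|\Psi\|_{L^2})$. Therefore
\begin{equation}\label{it3}
\|(\Phi_*^\sharp-\Phi^\sharp)(t)\|_{H^1}\le C_T\int_0^t\sup_{s\le\tau}\|(\Phi_*-\Phi)(s)\|_{H^1}\dd\tau\qquad(t\le T).
\end{equation}
It follows that $\|\Phi^{j+1}-\Phi^j\|_{H^1}+\|f^{j+1}-f^j\|\le C_T^{j+1}/j!$ on $[0,T]$. The iterates thus converge, and the limit satisfies \eqref{slow} by weak lower semicontinuity. By interpolation $\Phi^j$ converges in $W^{1,\infty}_x$, so the limit solves \eqref{f-eq}--\eqref{phi-eq}. Applied to this solution and any other one, \eqref{it3} gives uniqueness.

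\step{Step 3. Positivity.} We have $\pa_tF=L_\Phi F$, and $|\min\{F,0\}|\le|f|$ because $\bar F\ge0$. The last assertion of Lemma \ref{l-L2} gives $F\ge0$ if $F_0\ge0$.
\end{proof}

Summing \eqref{slow} over unit time intervals and using \eqref{ell}, we also get
\begin{equation}\label{spare}
\int_0^\infty m^a(E_f+D_f)\dd t\le C_a\ve^2\qquad\text{for }a>\sigma/b.
\end{equation}

\subsection{Long time behavior}
It remains to check that $f$ itself does not grow, and to compare the norms.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $N=4$, $M=3$, $\delta=\delta_2$ and $\sigma=b/2$. If $\epsilon_0\le1$, then $|\Phi_0|\le C$, so $\ve^2$ is comparable to $\CE^{\delta_2}(0)+\|\Phi_0\|_{L^2}^2$. Proposition \ref{p-ex} gives existence, uniqueness and $F\ge0$.

\step{Step 1. The undifferentiated terms.} By \eqref{slow}, $\|\na_x\Phi\|_{L^2}\le C\ve$ and $\|\Phi\|_{L^2}\le C\ve(1+t)$. Apply Lemma \ref{l-L2} directly to \eqref{f-eq}. Since $\|\bar n\na_p\bar F\|\le m^{-1/2}[\bar F]$ by \eqref{basic}, we find
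\[
\frac d{dt}\|f\|^2+c[f]^2\le C\big(m+m^{-1/2}[\bar F]+(1+t)^2[\bar F]^2\big)\big(\|f\|^2+\ve^2\big).
\]
By Lemma \ref{l-bg}, $[\bar F]\in L^2(0,\infty)$ and $[\bar F]\le Cm$ for large $t$. The first bracket is therefore integrable, and
\begin{equation}\label{zero}
\|f(t)\|^2+\int_0^t[f]^2\dd s\le C\ve^2.
\end{equation}

\step{Step 2. Proof of \eqref{eng}.} Let $0\le\gamma\le\delta_2$. As $\Phi$ is bounded, $w^{2\gamma}\le C\jp^{2\delta}$ and $A\le C\bar A$. For $0\ne I=(\alpha,\beta)\in\CI$,
\[
m^{(|\alpha|+3|\beta|)/2}\pa_x^\alpha\pa_p^\beta=\kappa^{-|\beta|}m^{|I|/2}Z^I,\qquad m^{|I|}\le Cm\,\theta_I^2.
\]
Consequently
\[
\CE^\gamma\le C\big(\|f\|^2+mE_f+\|\na_{t,x}\Phi\|_{H^4}^2\big),\qquad \bar\CD^\gamma\le C\big([f]^2+mE_f+mD_f\big).
\]
Now \eqref{eng} follows from \eqref{slow}, \eqref{zero} and \eqref{spare} with $a=1$.

\step{Step 3. Proof of \eqref{long}.} The set $\CI$ contains all $(\alpha,\beta)$ with $|\alpha|,|\beta|\le2$, and $H^2_xH^2_p\subset L^\infty$. Hence $Q=\max\{\|F_0\|_{L^\infty},\|\bar F_{in}\|_{L^\infty}\}\le C$. The function $Q-\bar F$ solves $\pa_tu=L_0u$, and its negative part is bounded by $\bar F$. By Lemma \ref{l-L2}, $\bar F\le Q$. In turn $Q-F$ solves $\pa_tu=L_\Phi u$, and its negative part is bounded by $|f|$, so $F\le Q$. Thus $F$ and $\bar F$ take values in $[0,Q]$, and $|f|\le Q$. Together with \eqref{ell} this proves \eqref{long}.
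\end{proof}

\section{Self-similar solution}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $M=N$, $\delta=\lambda$ and $0<\sigma<b\min\{1,3-2\lambda-\mu\}$. All $\theta_I$ are now equal to one. Under \eqref{ss},
\[
\pa_x^\alpha\pa_q^\beta g=\kappa^{-|\beta|}m^3Z^If,\qquad {\rm d}q=m^{-3}{\rm d}p,\qquad e^{2\Phi}+|q|^2=m^{-2}w^2,\qquad \Lambda_{\Phi,q}=m^{-1}\Lambda_{\phi,p}.
\]
At $t=0$ these identities show that $\ve^2$ is comparable to $\tilde\CE^\lambda(0)+\|\Phi_0\|_{L^2}^2$ if $\epsilon_1\le1$. Proposition \ref{p-ex} gives existence, uniqueness and $F\ge0$. For $t>0$ they show that
\[
\tilde\CE^\lambda_{kin}\le Cm^{3-2\lambda}E_f,\qquad \tilde\CD^\lambda\le Cm^{3-2\lambda}D_f.
\]
Since $e^{\sigma t}\le Cm^{-\sigma/b}$, the bound \eqref{slow} gives $\tilde\CE^\lambda_{kin}\le C\ve^2m^\mu$ and $\tilde\CE^\lambda\le C\ve^2$. Finally, \eqref{spare} with $a=3-2\lambda$ bounds the integral in \eqref{eng-ss}.
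\end{proof}

\section{Appendix}\label{app}
The first two lemmas are independent of Section \ref{sec2}. The third uses only the linear Proposition \ref{p-lin} from it.

\begin{lemma}\label{l-coef}
{\rm(i)} Fix $\beta$ and $B$. Let $\omega$ be an entry of
\[
(m\pa_p)^\beta v,\qquad \bar n^{-1}(m\pa_p)^\beta n\qquad\text{or}\qquad \bar A^{-1/2}\big((m\pa_p)^\beta A\big)\bar A^{-1/2},
\]
regarded as a function of the real variable $\Phi\in[-B,B]$. Then $\omega$ and each of its derivatives are bounded uniformly in $(t,p)$. Moreover $c\bar A\le A\le C\bar A$.

{\rm(ii)} If \eqref{small} holds, then $|\Phi|+|\na_x\Phi|\le C$ and, uniformly in $(t,p)$,
\[
\|\omega(\Phi)h\|_{H^N_x}\le C\|h\|_{H^N_x},\qquad \|\omega(\Phi)-\omega(0)\|_{H^N_x}\le C\|\Phi\|_{H^N_x}.
\]

{\rm(iii)} If \eqref{small} holds and $1\le|J|\le N$, then for each $(t,p)$ multiplication by
\[
Z^Jv,\qquad (\kappa\bar n)^{-1}Z^J(n\na_x\Phi)\qquad\text{or}\qquad \bar A^{-1/2}(Z^JA)\bar A^{-1/2}
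\]
maps $H_x^{|J|-1}$ to $L^2_x$ with norm at most $C\kappa$.

None of the constants depends on $\kappa$.
\end{lemma}

\begin{proof}
(i) With $q=p/m$ and $q_0=(e^{2\Phi}+|q|^2)^{1/2}$ we have $m\pa_p=\pa_q$ and
\[
v=\frac q{q_0},\qquad n=m\frac{e^{2\Phi}}{q_0},\qquad A\xi\cdot\xi=m^3\frac{e^{2\Phi}}{q_0}\big(e^{2\Phi}|\xi|^2+(q\cdot\xi)^2\big).
\]
For $|\Phi|\le B$, every derivative in $(\Phi,q)$ of each of the functions $e^{2\Phi}$, $q_0^2$ and $e^{2\Phi}|\xi|^2+(q\cdot\xi)^2$ is bounded by a constant times the function itself, uniformly in $\xi$. This property passes to products and real powers. So it holds for $1/q_0$, $n$ and $A\xi\cdot\xi$, which are also comparable to their values at $\Phi=0$. This proves (i), because $|q|+1\le Cq_0$ and the norm of a symmetric matrix is determined by its quadratic form.

(ii) In three dimensions $\|h\|_{L^\infty}\le C\|\na h\|_{H^1}$ for $h\in H^2$, which bounds $\Phi$ and $\na_x\Phi$. Moser's inequality \cite[Proposition 2.1]{Ma} states that
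\begin{equation}\label{moser}
\|\na^j\omega(\Phi)\|_{L^2}\le C\|\na^j\Phi\|_{L^2}\qquad(j\ge1),
\end{equation}
where $C$ depends only on $j$, $\|\Phi\|_{L^\infty}$ and the $C^j$ norm of $\omega$. Since $N\ge3$, we also have
\begin{equation}\label{prod}
\|(\pa_x^\alpha a)h\|_{L^2}\le C\|\na a\|_{H^{N-1}}\|h\|_{H^{|\alpha|-1}}\qquad(1\le|\alpha|\le N).
\end{equation}
To see this, place the factors in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$, according as $|\alpha|=1$, $|\alpha|=2$ or $|\alpha|\ge3$. Leibniz' rule, \eqref{moser}, \eqref{prod} and $|\omega(\Phi)-\omega(0)|\le C|\Phi|$ give (ii).

(iii) Let $J=(\alpha,\beta)$. Each entry has the form $\pa_x^\alpha a$, with
\[
a=\kappa^{|\beta|}\omega(\Phi)\qquad\text{or}\qquad a=\kappa^{|\beta|-1}\omega(\Phi)\pa_{x_i}\Phi.
\]
If $\alpha=0$, then $|\beta|\ge1$ and $|a|\le C\kappa$. If $\alpha\ne0$, we use \eqref{prod} and the bound $\|\na a\|_{H^{N-1}}\le C\kappa^{-1}\|\na_x\Phi\|_{H^N}\le C\kappa$, which follows from \eqref{moser} and (ii).
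\end{proof}

The next lemma holds for every $\delta\ge0$. When $\Phi=0$ it also holds, with the same proof, for functions independent of $x$.

\begin{lemma}\label{l-L2}
Let $0\le\nu\le1$ and $|\Phi|+|\na_x\Phi|\le B$ on $[0,T]\times\R^3$. Let $u\in L^2(0,T;H^1_{loc})$ solve
\[
\pa_tu=(L_\Phi+\nu\Delta_x)u+S+\na_p\cdot G.
\]
If $\|u(0)\|<\infty$ and $\|u\|,\|S\|,\|\bar A^{-1/2}G\|\in L^2(0,T)$, then
\begin{equation}\label{L2}
\frac d{dt}\|u\|^2+c[u]^2+\nu\|\na_xu\|^2\le Cm\|u\|^2+2(S,u)+C\|\bar A^{-1/2}G\|^2,
\end{equation}
in the sense of integration over $[0,t]$ for $t\le T$. The constants depend only on $B$, $\delta$ and $\sup m$.

If instead $S=G=0$, $u(0)\ge0$ and $\|\min\{u,0\}\|\in L^2(0,T)$, then $u\ge0$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ near the origin. For $r\ge1$ put $\zeta=\jp^\delta\chi(x/r,p/r)$. Using \eqref{basic} for the last bound, we have
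\begin{equation}\label{zeta}
|\na_x\zeta|\le Cr^{-1}\jp^\delta,\qquad |\na_p\zeta|\le C\jp^{\delta-1},\qquad |\bar A^{1/2}\na_p\zeta|\le Cm\jp^\delta.
\end{equation}
Since $\pa_tu\in L^2(0,T;H^{-1}_{loc})$, we may test the equation with $\zeta^2u$. The vector field $(v,-n\na_x\Phi)=(\na_pw,-\na_xw)$ is divergence free, so
\begin{align*}
\frac12\frac d{dt}\int\zeta^2u^2={}&\int\zeta u^2\,(v\cdot\na_x\zeta-n\na_x\Phi\cdot\na_p\zeta)-\int(A\na_pu+G)\cdot(\zeta^2\na_pu+2\zeta u\na_p\zeta)\\
&-\nu\int\na_xu\cdot(\zeta^2\na_xu+2\zeta u\na_x\zeta)+\int\zeta^2Su.
\end{align*}
The first term on the right is at most $C(r^{-1}+m)\|u\|^2$. By $c\bar A\le A\le C\bar A$, \eqref{zeta} and Young's inequality, the next two together are at most
\[
-c\int\zeta^2|\bar A^{1/2}\na_pu|^2-\frac\nu2\int\zeta^2|\na_xu|^2+C(m^2+r^{-2})\|u\|^2+C\|\bar A^{-1/2}G\|^2.
\]
Integrating in time and letting $r\to\infty$ gives \eqref{L2} by Fatou's lemma.

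For the last assertion, test with $\zeta^2\min\{u,0\}$ instead. This gives \eqref{L2} for $\min\{u,0\}$, which then vanishes by Gr\"onwall's inequality.
\end{proof}

\begin{lemma}\label{l-bg}
Assume \eqref{H}. Then
\begin{equation}\label{bg1}
\sum_{|\beta|\le M+1}\|(m\pa_p)^\beta\bar F\|^2\le C,\qquad d(t):=\sum_{|\beta|\le M+1}[(m\pa_p)^\beta\bar F]^2\in L^1(0,\infty).
\end{equation}
Moreover, $[\bar F]\le Cm$ for all large $t$.
\end{lemma}

\begin{proof}
Use the last assertion of Proposition \ref{p-lin}, with $M+1$ in place of both $M$ and $N$. It gives a solution of $\pa_tu=L_0u$, $u(0)=\bar F_{in}$, which satisfies \eqref{bg1}. By \eqref{acp} and Lemma \ref{l-L2} with $\delta=0$, this solution is $\bar F$.

The matrix $\bar\Lambda=m^{-2}\bar A$ has the eigenvalue $\bar w$ along $p$ and $m^2/\bar w$ on $p^\perp$. Both increase with $m$, so $\pa_t\bar\Lambda\le0$ whenever $\bar\phi'\le0$. Choose $T$ such that $\bar\phi'\le0$ on $[T,\infty)$ and $[\bar F(T)]<\infty$. With $\zeta=\jp^\delta\chi(p/r)$ we obtain, for $t\ge T$,
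\begin{align*}
\frac d{dt}\int\zeta^2\bar\Lambda\na_p\bar F\cdot\na_p\bar F
&\le\frac2{m^2}\int\zeta^2\bar A\na_p\bar F\cdot\na_p\pa_t\bar F\\
&=-\frac2{m^2}\int\Big(\zeta^2|\pa_t\bar F|^2+2\zeta\,\pa_t\bar F\,\bar A\na_p\bar F\cdot\na_p\zeta\Big)\\
&\le\frac2{m^2}\int(\bar A\na_p\bar F\cdot\na_p\zeta)^2\le C[\bar F]^2.
\end{align*}
The last step uses \eqref{zeta}, and \eqref{bg1} supplies the regularity needed for the computation. The right side is integrable in time. Integrating from $T$ and letting $r\to\infty$ gives $m^{-2}[\bar F]^2\le C$ on $[T,\infty)$.
\end{proof}

\end{document}
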